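\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\Mf}{\mathcal{M}^f}
\newcommand{\Mfa}{\mathcal{M}^f_\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_\mathrm{top}}
\newcommand{\lP}{\underline{CP}}
\newcommand{\uP}{\overline{CP}}
\newcommand{\lF}{\underline{\FFF}}
\newcommand{\uF}{\overline{\FFF}}
\newcommand{\Mid}{\,\Big|\,}
\newcommand{\HH}{\textbf{(H)}}
\newcommand{\QQ}{\textbf{(Q)}}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
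\numberwithin{equation}{section}

\title{Pressure of simultaneous level sets by penalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Climenhaga computed the topological pressure of level sets for ratios of Birkhoff sums of continuous functions, and showed that it is approached by invariant measures carried by those sets. His theorem applies when entropy is finite and upper semi-continuous and a dense subspace of potentials have unique equilibrium states.

We give a short and elementary proof of the whole theorem. The original proof finds the measures by a degree argument inside a continuous family of equilibrium states. Instead, we subtract from the potential a sequence of terms that penalise departure from the level set, and observe that this costs arbitrarily little pressure. The measures then come from compactness.
\end{abstract}

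\maketitle

\section{Introduction}

Multifractal analysis asks how large the set of orbits with a prescribed asymptotic behaviour is. In this paper the question is specified by three pieces of data:
\begin{enumerate}
\item a continuous map $f$ of a compact metric space $X$;
\item functions $\Phi=(\ph_i),\Psi=(\psi_i)\in C(X)^d$, whose Birkhoff sums define for $\alpha\in\RR^d$ the level set
\[
K(\alpha)=\left\{x\in X \Mid \frac{S_n\ph_i(x)}{S_n\psi_i(x)}\to\alpha_i \text{ for } 1\le i\le d\right\};
\]
\item a potential $\xi\in C(X)$, whose pressure on $K(\alpha)$ serves as the size of this set. The choice $\xi=0$ gives topological entropy.
\end{enumerate}

The lower bound is the difficult one. It can be obtained by gluing orbit segments, as in~\cite{TV03}, or by finding large measures in $\Mf(K(\alpha))$, where $\Mf(Z)$ denotes the invariant Borel probability measures giving full weight to $Z$. Barreira, Saussol, and Schmeling~\cite{BSS02} found such measures by differentiating the pressure. They assumed that $\psi_i>0$ and that all linear combinations of the given functions have unique equilibrium states. Climenhaga~\cite{vC13} replaced these assumptions with the following two.
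\begin{description}
\item[(H)] The topological entropy of $f$ is finite, $\mu\mapsto h_\mu(f)$ is upper semi-continuous on $\Mf(X)$, and $C(X)$ has a dense linear subspace $D$ each of whose elements has exactly one equilibrium state.
\item[(Q)] For all $\mu\in\Mf(X)$ and all $i$, either $\int\psi_i\,d\mu>0$, or else $\int\psi_i\,d\mu=0$ and $\int\ph_i\,d\mu\ne0$.
\end{description}
Let $I(\Phi,\Psi)\subset\RR^d$ consist of the vectors $(\int\ph_i\,d\mu/\int\psi_i\,d\mu)_i$, where $\mu\in\Mf(X)$ and no denominator vanishes. Put
\[
\Xi_\alpha=(\ph_1-\alpha_1\psi_1,\dots,\ph_d-\alpha_d\psi_d).
\]
For entropy, his result reads as follows.

\begin{thma}[Climenhaga]\label{thm:entropy}
Assume \HH\ and \QQ. If $\alpha\notin I(\Phi,\Psi)$, then $K(\alpha)$ is empty. If $\alpha\in\inter I(\Phi,\Psi)$, then
\begin{align*}
\htop K(\alpha)&=\inf_{q\in\RR^d}P(\langle q,\Xi_\alpha\rangle)
=\sup\left\{h_\mu(f)\Mid \mu\in\Mf(X),\ \int\Xi_\alpha\,d\mu=0\right\}\\
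&=\sup\{h_\mu(f)\mid\mu\in\Mf(K(\alpha))\}.
\end{align*}
\end{thma}

The main theorem of~\cite{vC13}, which is Theorem~\ref{thm:main} below, also treats arbitrary $\xi$, compact sets of values $\alpha$, and coarse spectra. Our purpose is to give a simpler proof of it under the same hypotheses.

Approximating by functions in $D$, an idea that~\cite{vC13} takes from Hofbauer~\cite{fH95,fH10}, readily produces ergodic measures with $\int\Xi_\alpha\,d\mu$ small. However, such a measure gives $K(\alpha)$ no weight unless the integral is exactly zero. In~\cite{vC13} an exact zero is found by applying a degree argument to a continuous $d$-parameter family of equilibrium states.

We do not solve this equation. Write
\[
\SSS(\phi)=\inf_{q\in\RR^d}P(\phi+\langle q,\Xi_\alpha\rangle),\qquad g_n=\tfrac1n|S_n\Xi_\alpha|.
\]
The argument has two steps.
\begin{enumerate}
\item If $\nu$ is ergodic and $\int\Xi_\alpha\,d\nu$ is small, then $\int g_n\,d\nu$ is small for large $n$. So the approximate solutions already show that $\SSS(\phi)>c$ implies $\SSS(\phi-g_n)>c$ for large $n$.
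\item Since $\phi$ is arbitrary, the first step can be repeated indefinitely. Starting from $\SSS(\xi)>c$, compactness gives one invariant measure with
\[
h_\mu(f)+\int\xi\,d\mu\ge c+\sum_{k=1}^\infty\int g_{n_k}\,d\mu.
\]
The series must converge, and this forces $\mu(K(\alpha))=1$.
\end{enumerate}
No degree or fixed point theorem is involved, nor differentiability of pressure, nor continuity of equilibrium states. Uniqueness is used only to know that an equilibrium state is ergodic. The supporting estimates are also shorter. A choice of signs replaces the second homotopy argument of~\cite{vC13}, which concerns the interior of $I(\Phi,\Psi)$, and the upper bound is proved directly for compact sets of values.

The first step and its iteration are, as far as we know, new. The approximate solutions are not: Comman~\cite{hC15a} showed that under \HH\ every invariant measure is a limit of ergodic ones, with convergence of entropies. We obtain what we need from the classical quadratic penalty method. The passage from a nonlinear maximiser to a linear equilibrium state is familiar from nonlinear thermodynamic formalism~\cite{BKL}. Reaching an exact constraint through a sequence of approximate ones is in the spirit of the work on intermediate entropies in~\cite{DHT,HLTYZ}, which relies on horseshoes.

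There is another route to the theorem. By \cite[Theorem~1]{hC15b}, which rests on results of Israel and Phelps~\cite{IP84}, a small perturbation of $\xi$ makes the equilibrium state of $\xi+\langle q,\Xi_\alpha\rangle$ unique for every $q$, and one can then differentiate as in~\cite{BSS02}. That route moves the difficulty into the perturbation theorem. Our proof uses none of the results mentioned in this introduction.

Section~\ref{sec:defs} fixes notation and states the full theorem, Section~\ref{sec:ex} has two examples, and Section~\ref{sec:pfs} contains the proofs. The central argument is \S\ref{sec:key}.

\section{Definitions and results}\label{sec:defs}

\subsection{Topological pressure}

Throughout, $f\colon X\to X$ is a continuous map of a compact metric space with finite topological entropy, and $S_n\phi=\sum_{k=0}^{n-1}\phi\circ f^k$. We write $|\cdot|$ for the Euclidean norm and $\|\phi\|=\max_x|\phi(x)|$, for scalar and vector functions alike.

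The Bowen ball $B(x,n,\delta)$ consists of the points $y$ with $d(f^kx,f^ky)<\delta$ for $0\le k\le n$. A set is $(n,\delta)$-separated if none of its points lies in the Bowen ball about another. The classical pressure satisfies the variational principle~\cite[Chapter~9]{pW82}:
\begin{equation}\label{eqn:P}
P(\phi)=\sup_{\delta>0}\varlimsup_{n\to\infty}\frac1n\log\sup_E\sum_{x\in E}e^{S_n\phi(x)}
=\sup_{\mu\in\Mf(X)}\left(h_\mu(f)+\int\phi\,d\mu\right),
\end{equation}
where $E$ runs over the $(n,\delta)$-separated sets. In particular $|P(\phi)-P(\phi')|\le\|\phi-\phi'\|$. A measure attaining the last supremum is an \emph{equilibrium state}. Entropy is affine~\cite[Theorem~8.1]{pW82}, so a unique equilibrium state is an extreme point of the weak* compact convex set $\Mf(X)$, and hence is ergodic.

For $Z\subset X$, let
\[
m(Z,s,\phi,\delta)=\lim_{N\to\infty}\inf\sum_j e^{-n_js+S_{n_j}\phi(x_j)},
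\]
the infimum being over countable covers of $Z$ by balls $B(x_j,n_j,\delta)$ with $x_j\in Z$ and $n_j\ge N$. The \emph{pressure on $Z$} is
\[
P_Z(\phi)=\lim_{\delta\to0}\inf\{s\mid m(Z,s,\phi,\delta)=0\},
\]
and $\htop Z=P_Z(0)$. Next, let $\Lambda_n(Z,\phi,\delta)$ be the infimum of $\sum_{x\in E}e^{S_n\phi(x)}$ over sets $E$ with $Z\subset\bigcup_{x\in E}B(x,n,\delta)$. The \emph{lower capacity pressure} of a sequence of sets is
\[
\lP_{(Z_n)}(\phi)=\lim_{\delta\to0}\varliminf_{n\to\infty}\frac1n\log\Lambda_n(Z_n,\phi,\delta),
\]
and $\uP_{(Z_n)}(\phi)$ is defined with $\varlimsup$. For a constant sequence we write $\lP_Z$.

We use the following general properties of $P_Z$; see~\cite{PP84} and \cite[\S11 and Appendix~II]{yP97}, and \cite[Proposition~5.2]{vC11} for the agreement of the definitions given there with the one above.
\begin{gather}
P_Z(\phi)\le\sup_N P_{Z_N}(\phi)\ \text{ if } Z\subset\textstyle\bigcup_{N\in\NN}Z_N,
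\qquad P_Z(\phi)\le\lP_Z(\phi),\label{eqn:stable}\\
h_\mu(f)+\int\phi\,d\mu\le P_Z(\phi)\ \text{ if $Z$ is Borel and }\mu\in\Mf(Z).\label{eqn:half}
\end{gather}

\subsection{Multifractal decompositions and spectra}

Let
\[
\AAA_n(x)=\left(\frac{S_n\ph_i(x)}{S_n\psi_i(x)}\right)_{1\le i\le d}\in\RR^d\cup\{\infty\},
\]
where the value is $\infty$ if some denominator vanishes. Whenever it is finite, clearing denominators gives
\begin{equation}\label{eqn:clear}
|S_n\Xi_\alpha(x)|\le n\|\Psi\|\,|\AAA_n(x)-\alpha|.
\end{equation}
For compact $A\subset\RR^d$, let $K(A)$ be the set of $x$ for which all limit points of $\AAA_n(x)$ lie in $A$. Limit points are taken in $\RR^d\cup\{\infty\}$, so that, as in~\cite{vC13}, $K(\{\alpha\})=K(\alpha)$ and $K(A)$ is the Borel set on which $\operatorname{dist}(\AAA_n,A)\to0$.

For open $U\subset\RR^d$, put $G_n(U)=\{x\mid\AAA_n(x)\in U\}$. The \emph{fine spectrum} and the two \emph{coarse spectra} are
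\begin{gather*}
\FFF(A,\xi)=P_{K(A)}(\xi),\\
\lF(A,\xi)=\inf_{U\supset A}\lP_{(G_n(U))}(\xi),\qquad
\uF(A,\xi)=\inf_{U\supset A}\uP_{(G_n(U))}(\xi),
\end{gather*}
where $U$ ranges over open sets.

\subsection{Conditional variational principles and predicted spectra}

Let $\Mfa(X)=\{\mu\in\Mf(X)\mid\int\Xi_\alpha\,d\mu=0\}$. With $\sup\emptyset=-\infty$, define
\begin{align*}
\TTT(A,\xi)&=\sup\left\{h_\mu(f)+\int\xi\,d\mu\Mid\mu\in\Mf(K(A))\right\},\\
\hat\TTT(\alpha,\xi)&=\sup\left\{h_\mu(f)+\int\xi\,d\mu\Mid\mu\in\Mfa(X)\right\},\\
\SSS(\alpha,\xi)&=\inf_{q\in\RR^d}P(\xi+\langle q,\Xi_\alpha\rangle).
\end{align*}
The last of these is the \emph{predicted spectrum}. We write $\TTT(\alpha,\xi)=\TTT(\{\alpha\},\xi)$ and $\SSS(A,\xi)=\sup_{\alpha\in A}\SSS(\alpha,\xi)$.

\subsection{Results}

The statements here are essentially those of~\cite[\S2.4]{vC13}, and all of them are proved below. The first two do not require \HH.

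\begin{thma}\label{thm:ineq}
If $A\subset\RR^d$ is compact and $\xi\in C(X)$, then
\begin{equation}\label{eqn:chain}
\TTT(A,\xi)\le\FFF(A,\xi)\le\lF(A,\xi)\le\uF(A,\xi)\le\SSS(A,\xi).
\end{equation}
\end{thma}

\begin{proposition}\label{prop:Q}
Assume \QQ, and let $\alpha\in\RR^d$.
\begin{enumerate}
\item $K(\alpha)=\{x\mid\frac1nS_n\Xi_\alpha(x)\to0\}$, and this set is empty if $\alpha\notin I(\Phi,\Psi)$.
\item $\TTT(\alpha,\xi)\le\hat\TTT(\alpha,\xi)\le\SSS(\alpha,\xi)$ for all $\xi\in C(X)$.
\item If $\alpha\in\inter I(\Phi,\Psi)$, there is $r>0$ such that $\Xi=\Xi_\alpha$ satisfies
\begin{equation}\label{eqn:growth}
P(\phi+\langle q,\Xi\rangle)\ge r|q|-\|\phi\|\quad\text{for all }q\in\RR^d,\ \phi\in C(X).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{thma}[Climenhaga]\label{thm:main}
Assume \HH\ and \QQ, let $A\subset\inter I(\Phi,\Psi)$ be compact, and let $\xi\in C(X)$. Then the five quantities in~\eqref{eqn:chain} coincide, and
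\[
\TTT(\alpha,\xi)=\hat\TTT(\alpha,\xi)=\SSS(\alpha,\xi)\quad\text{for every }\alpha\in A.
\]
Consequently
\[
P_{K(A)}(\xi)=\sup_{\alpha\in A}\TTT(\alpha,\xi)=\sup_{\alpha\in A}\hat\TTT(\alpha,\xi)=\sup_{\alpha\in A}P_{K(\alpha)}(\xi).
\]
\end{thma}

Theorem~\ref{thm:entropy} is the case $A=\{\alpha\}$, $\xi=0$, together with Proposition~\ref{prop:Q}(1).

\begin{remark}
By the ergodic decomposition, restricting to ergodic measures does not change $\TTT(\alpha,\xi)$. So ergodic measures on $K(\alpha)$ also approach its pressure.
\end{remark}

\section{Examples and applications}\label{sec:ex}

\subsection{Birkhoff averages on subshifts}

A mixing subshift of finite type satisfies \HH, with $D$ the H\"older functions~\cite{rB75}. Taking $\psi_i\equiv1$, Theorem~\ref{thm:main} gives the pressure of the interior level sets for Birkhoff averages of any continuous $\Phi$, even if $q\mapsto P(\xi+\langle q,\Phi\rangle)$ has phase transitions. Applications to dimension spectra can be found in~\cite[\S3]{vC13}.

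\subsection{A boundary point}

The following example shows where the proof needs $\alpha$ to be an interior point. On the full shift $\{0,1\}^{\NN}$, take
\[
\ph_1(x)=|x_1-x_2|,\qquad\ph_2(x)=(-1)^{x_1},\qquad\psi_1=\psi_2\equiv1,\qquad\alpha=(0,0).
\]
An invariant measure with $\int\ph_1\,d\mu=0$ lives on the two fixed points. Hence $\Mfa(X)$ contains only the measure giving each of them weight $\frac12$. Neither fixed point lies in $K(\alpha)$, so $\TTT(\alpha,0)=-\infty$, whereas $\SSS(\alpha,0)\ge\hat\TTT(\alpha,0)=0$.

The approximate solutions of Lemma~\ref{lem:approx} still exist, but Lemma~\ref{lem:step} fails. Indeed, $g_n=1$ at both fixed points, and equilibrium states for $-g_n-t\ph_1$ concentrate on these points as $t\to\infty$. Upper semi-continuity of entropy then gives $\SSS(\alpha,-g_n)\le-1$ for every $n$.

\section{Proofs}\label{sec:pfs}

\subsection{Proof of Theorem~\ref{thm:ineq}}

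The first inequality is~\eqref{eqn:half} and the third is trivial. For the second we argue as in~\cite{vC13}. If $U\supset A$ is open, then the sets $Z_N=\bigcap_{n\ge N}G_n(U)$ cover $K(A)$, and $Z_N\subset G_n(U)$ for $n\ge N$. So~\eqref{eqn:stable} gives
\[
P_{K(A)}(\xi)\le\sup_N\lP_{Z_N}(\xi)\le\lP_{(G_n(U))}(\xi).
\]

The fourth is the usual exponential Chebyshev bound. Fix $s>\SSS(A,\xi)$. For each $\alpha\in A$, choose $q_\alpha\in\RR^d$ and then $\gamma_\alpha>0$ so that
\[
\phi_\alpha=\xi+\langle q_\alpha,\Xi_\alpha\rangle+\gamma_\alpha|q_\alpha|\,\|\Psi\|
\quad\text{satisfies}\quad P(\phi_\alpha)<s.
\]
By~\eqref{eqn:clear}, $S_n\xi\le S_n\phi_\alpha$ on $G_n(B(\alpha,\gamma_\alpha))$. Take a finite set $A'\subset A$ such that $U=\bigcup_{\alpha\in A'}B(\alpha,\gamma_\alpha)$ contains $A$. Given $\delta>0$, let $E_n$ be a maximal $(n,\delta)$-separated subset of $G_n(U)$. The Bowen balls about its points cover $G_n(U)$, so by~\eqref{eqn:P}, for all large $n$,
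\[
\Lambda_n(G_n(U),\xi,\delta)\le\sum_{x\in E_n}e^{S_n\xi(x)}
\le\sum_{\alpha\in A'}\sum_{x\in E_n}e^{S_n\phi_\alpha(x)}\le(\#A')\,e^{ns}.
\]
Thus $\uF(A,\xi)\le s$.\qed

\subsection{Proof of Proposition~\ref{prop:Q}}

(1) The inclusion $\subset$ follows from~\eqref{eqn:clear}. Conversely, suppose that $\frac1nS_n\Xi_\alpha(x)\to0$. Every limit point $\mu$ of the measures $\frac1n\sum_{k<n}\delta_{f^kx}$ is invariant and has $\int\ph_i\,d\mu=\alpha_i\int\psi_i\,d\mu$ for all $i$, so \QQ\ forces $\int\psi_i\,d\mu>0$. Hence $\alpha\in I(\Phi,\Psi)$ and $\varliminf\frac1nS_n\psi_i(x)>0$. Dividing the $i$th coordinate of $\frac1nS_n\Xi_\alpha(x)$ by $\frac1nS_n\psi_i(x)$ shows that $x\in K(\alpha)$.

(2) By (1) and bounded convergence, $\Mf(K(\alpha))\subset\Mfa(X)$. For $\mu\in\Mfa(X)$ and any $q$, \eqref{eqn:P} gives $h_\mu(f)+\int\xi\,d\mu\le P(\xi+\langle q,\Xi_\alpha\rangle)$.

(3) Choose $t>0$ such that $\alpha+t\sigma\in I(\Phi,\Psi)$ for all $\sigma\in\{-1,1\}^d$, and let $\mu_\sigma\in\Mf(X)$ realise $\alpha+t\sigma$. Then
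\[
\sigma_i\int(\ph_i-\alpha_i\psi_i)\,d\mu_\sigma=t\int\psi_i\,d\mu_\sigma>0.
\]
Let $r$ be the least of these finitely many numbers. Given $q$, choose $\sigma$ with $q_i=\sigma_i|q_i|$ for all $i$. Then $\int\langle q,\Xi_\alpha\rangle\,d\mu_\sigma\ge r\sum_i|q_i|\ge r|q|$, and inserting $\mu_\sigma$ in~\eqref{eqn:P} gives~\eqref{eqn:growth}.\qed

\subsection{The key tool}\label{sec:key}

In this subsection we assume \HH, fix $\Xi\in C(X)^d$, and write
\[
\SSS(\phi)=\inf_{q\in\RR^d}P(\phi+\langle q,\Xi\rangle),\qquad g_n=\tfrac1n|S_n\Xi|\in C(X).
\]

\begin{proposition}\label{prop:key}
Suppose that \eqref{eqn:growth} holds for some $r>0$. If $\xi\in C(X)$ and $\SSS(\xi)>c$, then there is $\mu\in\Mf(X)$ such that $h_\mu(f)+\int\xi\,d\mu\ge c$ and $\frac1nS_n\Xi\to0$ $\mu$-almost everywhere.
\end{proposition}

We start with the approximate solutions. This is the only place where $D$ is used.

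\begin{lemma}\label{lem:approx}
If $\SSS(\phi)>-\infty$ and $\eps>0$, then some ergodic measure $\nu$ satisfies
\[
\left|\int\Xi\,d\nu\right|<\eps,\qquad h_\nu(f)+\int\phi\,d\nu>\SSS(\phi)-\eps.
\]
\end{lemma}

\begin{proof}
Given $0<\eta<1$, take $\tilde\phi\in D$ and $\tilde\Xi\in D^d$ within $\eta$ of $\phi$ and $\Xi$. Let $\nu$ maximise the upper semi-continuous function
\[
\mu\mapsto h_\mu(f)+\int\tilde\phi\,d\mu-\frac1{2\eta}\left|\int\tilde\Xi\,d\mu\right|^2
\]
on $\Mf(X)$, and put $v=\int\tilde\Xi\,d\nu$ and $\theta=\tilde\phi-\langle v/\eta,\tilde\Xi\rangle\in D$. Since entropy is affine, this function is a polynomial in $t$ along each segment $(1-t)\nu+t\mu$. Its derivative at $t=0$ is
\[
\left(h_\mu(f)+\int\theta\,d\mu\right)-\left(h_\nu(f)+\int\theta\,d\nu\right),
\]
which must be non-positive. So $\nu$ is the unique equilibrium state of $\theta$, and is ergodic. As $\theta$ is within $\eta+|v|$ of $\phi-\langle v/\eta,\Xi\rangle$, we get
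\[
\SSS(\phi)\le P(\theta)+\eta+|v|\le h_\nu(f)+\int\phi\,d\nu-\frac{|v|^2}{\eta}+2\eta+|v|.
\]
Here $h_\nu(f)+\int\phi\,d\nu\le P(\phi)$ and $|v|\le\|\Xi\|+1$, so $|v|^2/\eta$ is bounded independently of $\eta$. For small $\eta$ we therefore have $2\eta+|v|<\eps$. Both claims follow, the first because $|\int\Xi\,d\nu|\le|v|+\eta$.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that \eqref{eqn:growth} holds for some $r>0$. If $\phi\in C(X)$ and $\SSS(\phi)>c$, then $\SSS(\phi-g_n)>c$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $R>0$ with $rR-\|\phi\|-\|\Xi\|>c$, and then $\eps>0$ with $\SSS(\phi)-(R+2)\eps>c$. Let $\nu$ be given by Lemma~\ref{lem:approx}. By the ergodic theorem $\int g_n\,d\nu\to|\int\Xi\,d\nu|$, so $\int g_n\,d\nu<\eps$ for all large $n$. For such $n$,
\[
P(\phi-g_n+\langle q,\Xi\rangle)\ge
\begin{cases}
\SSS(\phi)-(R+2)\eps&\text{if }|q|\le R,\\
rR-\|\phi\|-\|\Xi\|&\text{if }|q|\ge R.
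\end{cases}
\]
The first bound comes from inserting $\nu$ in~\eqref{eqn:P}, and the second from~\eqref{eqn:growth} and $\|g_n\|\le\|\Xi\|$. Both exceed $c$ and are independent of $q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Repeated use of Lemma~\ref{lem:step} gives $n_1<n_2<\cdots$ such that the potentials $\xi_k=\xi-g_{n_1}-\dots-g_{n_k}$ satisfy $P(\xi_k)\ge\SSS(\xi_k)>c$. The sets
\[
\left\{\mu\in\Mf(X)\Mid h_\mu(f)+\int\xi_k\,d\mu\ge c\right\}
\]
are non-empty by~\eqref{eqn:P}, compact by upper semi-continuity, and nested because $g_n\ge0$. A measure $\mu$ in their intersection satisfies
\[
c+\sum_{k=1}^\infty\int g_{n_k}\,d\mu\le h_\mu(f)+\int\xi\,d\mu<\infty.
\]
In particular $h_\mu(f)+\int\xi\,d\mu\ge c$ and $\int g_{n_k}\,d\mu\to0$. By the ergodic theorem, $\frac1nS_n\Xi$ converges almost everywhere and in $L^1(\mu)$ to a function $\Xi^*$. Then $\int|\Xi^*|\,d\mu=\lim_k\int g_{n_k}\,d\mu=0$.
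\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\alpha\in A$. By Proposition~\ref{prop:Q}(3), we may apply Proposition~\ref{prop:key} with $\Xi=\Xi_\alpha$ and any $c<\SSS(\alpha,\xi)$. By Proposition~\ref{prop:Q}(1), the resulting measure lies in $\Mf(K(\alpha))$. Hence $\SSS(\alpha,\xi)\le\TTT(\alpha,\xi)$, and Proposition~\ref{prop:Q}(2) gives
\[
\TTT(\alpha,\xi)=\hat\TTT(\alpha,\xi)=\SSS(\alpha,\xi).
\]
Since $K(\alpha)\subset K(A)$, it follows that
\[
\SSS(A,\xi)=\sup_{\alpha\in A}\TTT(\alpha,\xi)\le\TTT(A,\xi),
\]
so every inequality in~\eqref{eqn:chain} is an equality. The case $A=\{\alpha\}$ shows that $P_{K(\alpha)}(\xi)=\SSS(\alpha,\xi)$, which gives the last assertion.\qed

\end{document}
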